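# A short proof of the uniform characterisation of the (a)synchronous must-preorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi, Férée and Lopez have shown that a single alternative preorder characterises the must-preorder for synchronous and asynchronous communication, with or without value-passing. Their proof of soundness develops a second copy of the theory for sets of programs. Their proof of completeness analyses separately how programs converge, pass tests and fail them.

This paper derives both halves of their theorem from one recurrence, which says when all the derivatives of a program along a trace pass a test. Soundness is an induction on the recurrence. Completeness follows by evaluating it along a trace, one action at a time. The proof is self-contained, and it is constructive in the same sense as the original. It uses three of the seven axioms on programs and three of the six axioms of asynchrony on tests.

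## 1 Introduction

Contextual preorders, which go back to Morris [11], compare two programs by placing them in all possible contexts. For message-passing programs the standard example is the must-preorder of De Nicola and Hennessy [6]: $q$ refines $p$ if $q$ is guaranteed to pass every test that $p$ is guaranteed to pass. To use such a preorder one needs a characterisation that does not quantify over tests.

Characterisations were first found one setting at a time: for synchronous communication [6, 8], for value-passing [9], and for asynchronous communication [2, 4]. Bernardi, Férée and Lopez [1] recently proved one theorem that covers all these settings, and checked it in Rocq. The main obstacle to a short proof is that asynchronous tests do not follow the traces they are built from.

**Example 1.** In asynchronous CCS, the test for convergence along $a?.b?.a!$ is
$$a!\;\parallel\; b!\;\parallel\;(a?.\tau.\mathbf 1+\tau.\mathbf 1),$$
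where $\mathbf 1$ denotes success. This test may deliver $b$ before $a$. It may receive before it has delivered anything, and it may consume its own message. A direct analysis has to account for all these runs. ∎

This raises the question: *can the theorem be proved without ever analysing the runs of such tests?*

**Main contribution.** This paper gives such a proof of the main theorem of [1] (Theorem 7 below). Write $p/s$ for the set of states that $p$ reaches along the trace $s$. Lemma 10 gives a recurrence for the statement "every state in $p/s$ passes $t$", and both directions use it.

- For soundness, [1] determinises the transition system, defines on it a second interpretation and two more preorders, and transfers the result back. Here the recurrence is compared directly for $p$ and $q$, and none of these constructions is needed.
- For completeness, [1] uses three lemmas on tests and a monotonicity property. Here one equivalence (Lemma 15) determines exactly which programs pass each test.

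**Technical challenges.** Two points need an argument. First, the induction for soundness must be well founded, which follows from an elementary fact on finite sets (Lemma 12). Second, we must handle the runs in Example 1. The idea is to hand the first pending message of the test to the program *before the computation starts* (Lemma 14). What remains is the test for the rest of the trace. A non-blocking action therefore shortens the trace exactly as a blocking one does.

### 1.1 Further contributions and paper outline

Section 2 fixes the model. Section 3 states the theorem and proves the recurrence. Section 4 draws a consequence of the weaker hypotheses that the proof needs. Sections 5 and 6 prove soundness and completeness. Section 7 says which ingredients come from earlier work. The proofs assume no result from [1] or [2]. They have not been mechanised.

## 2 Preliminaries

The model is that of [1]. Let $\mathsf{Act}$ be a countable set of visible actions $\mu$, with an involution $\mu\mapsto\bar\mu$ that we extend letterwise to traces. It is partitioned into a possibly empty set $\mathsf N$ of *non-blocking* actions $\eta$ and a set $\mathsf B$ of *blocking* actions $\beta$. The letter $\alpha$ ranges over $\mathsf{Act}\cup\{\tau\}$. We put $\bar\tau=\tau$, and $s\tau=s$ for every trace $s\in\mathsf{Act}^*$.

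Programs $p,q$ are states of a labelled transition system (LTS) $\mathcal L$, and tests $t,u$ are states of an LTS $\mathcal T$. As in [1], $\mathcal L$ is *image-finite*: each state has finitely many $\alpha$-successors for each $\alpha$. Tests carry a decidable predicate *good*, and if $t\xrightarrow{\eta}t'$ then $t$ is good exactly when $t'$ is.

Given any relation, its *terminating* elements are defined inductively: an element terminates if all its successors do. For programs the relation is $\xrightarrow{\tau}$, and a set of programs terminates if its members do. A program is *stable* if it has no $\tau$-transition. With $\overset{s}{\Longrightarrow}$ the usual weak transition, let
$$p/s=\{p' : p\overset{s}{\Longrightarrow}p'\},\qquad \mathit{WS}(p,s)=\{p'\in p/s : p'\text{ is stable}\}.$$
The set $p/s$ is closed under $\tau$-transitions. We write $p\downarrow s$ if $p/r$ terminates for every prefix $r$ of $s$, including $\varepsilon$ and $s$.

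**Lemma 2.** *If $p\downarrow s$, then $p/s$ is finite, and it contains a stable state unless it is empty.*

*Proof.* If $p'$ terminates, then $p'/\varepsilon$ is finite and contains a stable state, by induction on termination and image-finiteness. This gives the second claim, and the first for $s=\varepsilon$. The first follows by induction on $s$, since $p/r\mu$ is the union of the sets $p'/\varepsilon$ over the $\mu$-successors $p'$ of members of $p/r$. ∎

A *configuration* $p\mid t$ is good if $t$ is. Its *reducts* are:

- $p'\mid t$, where $p\xrightarrow{\tau}p'$;
- $p\mid t'$, where $t\xrightarrow{\tau}t'$;
- $p'\mid t'$, where $p\xrightarrow{\bar\mu}p'$ and $t\xrightarrow{\mu}t'$.

A configuration *reduces* if it has a reduct. A *computation* is a sequence of reductions, and it is *maximal* if it is infinite or cannot be extended.

**Definition 3.** We write $p\ \mathsf{must}\ t$ if every maximal computation of $p\mid t$ contains a good configuration. For a set $P$ of programs, $P\ \mathsf{must}\ t$ means that $p\ \mathsf{must}\ t$ for all $p\in P$. Finally, $p\sqsubseteq^{\mathcal T}q$ if $p\ \mathsf{must}\ t$ implies $q\ \mathsf{must}\ t$ for every $t$ in $\mathcal T$.

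Following [1, 2], we use $\mathsf{must}$ in its inductive form. It is the least predicate that holds

- of every good configuration, and
- of every configuration that reduces and all of whose reducts satisfy it.

The inductive form implies Definition 3 by induction. Conversely, a configuration that violates the inductive form is not good and, if it reduces, has a reduct that violates it too. Iterating gives a maximal computation with no good configuration. In the same way, a program terminates exactly when it has no infinite sequence of $\tau$-transitions.

This change of definitions is the only non-constructive step in our proof, and it is the one that [2] justifies by bar induction. For a constructive reading of the rest, take finite sets to be lists, and take membership in $\mathsf N$ and equality of actions and of their abstractions to be decidable.

Write $c\rightsquigarrow c'$ if some non-empty computation leads from $c$ to $c'$ and none of its configurations is good, except possibly the last.

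**Lemma 4.**

1. *If $p\ \mathsf{must}\ t$, then $p\mid t$ terminates for $\rightsquigarrow$, and all its $\rightsquigarrow$-successors satisfy $\mathsf{must}$.*
2. *If $p\ \mathsf{must}\ t$, then $p/\varepsilon\ \mathsf{must}\ t$. If moreover $t$ is not good, then $p$ terminates.*
3. *Let $t\xrightarrow{\alpha}t'$, with neither test good. For each $p''\in p/s\bar\alpha$ there is $p'\in p/s$ with $p'\mid t\rightsquigarrow p''\mid t'$.*

*Proof.* (1) Use induction on $\mathsf{must}$. A good configuration has no $\rightsquigarrow$-successor. Otherwise the induction hypothesis holds for the reducts, and every $\rightsquigarrow$-successor is a reduct or a $\rightsquigarrow$-successor of one.

(2) This is trivial if $t$ is good. Otherwise each step $p'\xrightarrow{\tau}p''$ gives $p'\mid t\rightsquigarrow p''\mid t$, and (1) applies.

(3) If $\alpha=\tau$, take $p'=p''$. Otherwise $p'\xrightarrow{\bar\alpha}\ \overset{\varepsilon}{\Longrightarrow}p''$ for some $p'\in p/s$. Synchronise, then perform the $\tau$-steps of the program. ∎

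It remains to recall the axioms of asynchrony, which derive from [10, 12]. They are required for all $\eta\in\mathsf N$. States that appear only in a conclusion are existentially quantified.

| Axiom | Statement |
|---|---|
| Delay | $x\xrightarrow{\eta}y\xrightarrow{\alpha}z$ implies $x\xrightarrow{\alpha}w\xrightarrow{\eta}z$ |
| Confluence | $x\xrightarrow{\eta}y$, $x\xrightarrow{\mu}z$ and $\mu\ne\eta$ imply $y\xrightarrow{\mu}w$ and $z\xrightarrow{\eta}w$ |
| Determinacy | $x\xrightarrow{\eta}y$ and $x\xrightarrow{\eta}z$ imply $y=z$ |
| Backwards determinacy | $y\xrightarrow{\eta}x$ and $z\xrightarrow{\eta}x$ imply $y=z$ |
| Tau | $x\xrightarrow{\eta}y$ and $x\xrightarrow{\tau}z$ imply ($y\xrightarrow{\tau}w$ and $z\xrightarrow{\eta}w$) or $y\xrightarrow{\bar\eta}z$ |
| Feedback | $x\xrightarrow{\eta}y\xrightarrow{\bar\eta}z$ implies $x\xrightarrow{\tau}z$ |
| Fwd-feedback | $x\xrightarrow{\eta}y\xrightarrow{\bar\eta}z$ implies $x\xrightarrow{\tau}z$ or $x=z$ |
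| Boomerang | for every $x$ there is $y$ with $x\xrightarrow{\bar\eta}y\xrightarrow{\eta}x$ |

The class $\mathsf L^{\mathsf N}$ is defined by the first five axioms and Feedback. The class $\mathsf{FW}^{\mathsf N}$ of *forwarders* is defined by the first five, Fwd-feedback and Boomerang.

The framework of [1] also allows reasoning up to a bisimulation equivalence that preserves goodness. If the axioms are read up to such an equivalence, apply what follows to the quotient LTSs. Passing to the quotient changes neither of the preorders that we compare.

## 3 The alternative preorder

Let $\mathsf R(t)=\{\mu : t\xrightarrow{\mu}\}$ and $\mathsf{coR}(p)=\{\beta\in\mathsf B : p\xrightarrow{\bar\beta}\}$.

**Definition 5** ([1]). A *label abstraction* $\mathbb A$ is a pair of functions $\phi:\mathsf B\to Y$ and $\delta:Y\to X$. It *abstracts* $(\mathcal L,\mathcal T)$ if, for all $p$, $t$ and $\beta,\beta'\in\mathsf B$:

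- **(A1)** if $\phi(\beta)=\phi(\beta')$ and $\beta\in\mathsf R(t)$, then $\beta'\in\mathsf R(t)$;
- **(A2)** if $\delta\phi(\beta)=\delta\phi(\beta')$ and $\phi(\beta)\in\phi(\mathsf{coR}(p))$, then $\phi(\beta')\in\phi(\mathsf{coR}(p))$.

It is *finitary* if the set $\mathsf{coR}_{\mathbb A}(p)=\delta\phi(\mathsf{coR}(p))$ is finite for every $p$.

**Definition 6** ([1]). When $p\downarrow s$, let $[\![p]\!](s)=\{\mathsf{coR}_{\mathbb A}(p') : p'\in\mathit{WS}(p,s)\}$. We write $p\le^{\mathbb A}_{\mathrm{alt}}q$ if, for every $s$ with $p\downarrow s$, we have $q\downarrow s$ and every member of $[\![q]\!](s)$ includes some member of $[\![p]\!](s)$.

The condition AxCmpl in the next statement asks that $\mathcal T$ contain enough tests. It is spelt out in Section 6.

**Theorem 7** (Bernardi, Férée and Lopez [1]). *Let $\mathcal L\in\mathsf{FW}^{\mathsf N}$ and $\mathcal T\in\mathsf L^{\mathsf N}$, and let $\mathbb A$ abstract $(\mathcal L,\mathcal T)$. For all $p,q$ in $\mathcal L$:*

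1. *$p\le^{\mathbb A}_{\mathrm{alt}}q$ implies $p\sqsubseteq^{\mathcal T}q$;*
2. *if $(\mathcal T,\mathbb A)$ satisfies AxCmpl and $\mathbb A$ is finitary, then $p\sqsubseteq^{\mathcal T}q$ implies $p\le^{\mathbb A}_{\mathrm{alt}}q$.*

The two parts are Propositions 13 and 16. The usual example of unbounded nondeterminism shows that the standing assumption of image-finiteness cannot be dropped.

**Example 8.** Take $\mathsf N=\emptyset$ and $\phi=\delta=\mathrm{id}$. Let $p\xrightarrow{a}p_n$ and $p_{n+1}\xrightarrow{a}p_n$ for all $n\ge0$, and let $q\xrightarrow{a}q$. Then $p\le^{\mathbb A}_{\mathrm{alt}}q$. Consider a test $t$ that is not good, with a loop $t\xrightarrow{\bar a}t$ and a $\tau$-transition to a good state. Then $p\ \mathsf{must}\ t$, but $q\mid t$ can synchronise for ever. ∎

The next two lemmas serve both directions of the theorem. The first is the only place where (A1) and (A2) are used. Put $\mathsf R_{\mathbb A}(t)=\delta\phi(\mathsf R(t)\cap\mathsf B)$.

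**Lemma 9 (Progress).** *Let $\mathcal L$ satisfy Boomerang, let $\mathbb A$ abstract $(\mathcal L,\mathcal T)$, and let $p$ be stable. Then $p\mid t$ reduces if and only if $t$ has a transition with label in $\mathsf N\cup\{\tau\}$, or $\mathsf{coR}_{\mathbb A}(p)$ meets $\mathsf R_{\mathbb A}(t)$.*

*Proof.* Since $p$ is stable, every reduction uses a transition of $t$. If its label is blocking, the label lies in $\mathsf{coR}(p)\cap\mathsf R(t)$, so the two abstract sets meet.

Conversely, a $\tau$-transition of $t$ gives a reduction, and so does a non-blocking one, by Boomerang. Suppose finally that $\delta\phi(\beta)=\delta\phi(\beta')$, with $\beta\in\mathsf{coR}(p)$ and $\beta'\in\mathsf R(t)\cap\mathsf B$. By (A2) there is $\beta''\in\mathsf{coR}(p)$ with $\phi(\beta'')=\phi(\beta')$. By (A1), $\beta''\in\mathsf R(t)$. So $p$ and $t$ synchronise. ∎

**Lemma 10 (Recurrence).** *Suppose that $t$ is not good. Then $p/s\ \mathsf{must}\ t$ if and only if*

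- **(R1)** *$p/s$ terminates;*
- **(R2)** *$p'\mid t$ reduces for every $p'\in\mathit{WS}(p,s)$; and*
- **(R3)** *$p/s\bar\alpha\ \mathsf{must}\ t'$ whenever $t\xrightarrow{\alpha}t'$.*

*Proof.* Assume $p/s\ \mathsf{must}\ t$. Then (R1) is Lemma 4(2), and (R2) holds by the inductive form of $\mathsf{must}$. Condition (R3) is trivial if $t'$ is good, and otherwise follows from Lemma 4(3) and 4(1).

Conversely, we prove $p'\ \mathsf{must}\ t$ for each $p'\in p/s$ by induction on the termination of $p'$, which (R1) provides. The configuration $p'\mid t$ reduces, either by a $\tau$-step of $p'$ or by (R2). If only the program moves, it stays in $p/s$ and the induction hypothesis applies. Any other reduct is $p''\mid t'$ with $t\xrightarrow{\alpha}t'$ and $p''\in p/s\bar\alpha$, so (R3) applies. ∎

## 4 Applications

In [1], Theorem 7 is combined with a forwarding construction to treat CCS and its asynchronous and value-passing variants. Those deductions use only the statement of the theorem, so they carry over unchanged.

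The proof below needs less than the theorem assumes:

| | Axioms on programs | Axioms of asynchrony on tests |
|---|---|---|
| Soundness | Boomerang | none |
| Completeness | Boomerang, Delay, Fwd-feedback | Confluence, Determinacy, Tau |

In particular, tests that violate the axioms of asynchrony reveal nothing more about forwarders.

**Corollary 11.** *Assume the hypotheses of Theorem 7(2). Let $\mathcal T'$ be any LTS of tests such that $\mathbb A$ abstracts $(\mathcal L,\mathcal T')$. Then $p\sqsubseteq^{\mathcal T}q$ implies $p\sqsubseteq^{\mathcal T'}q$.*

*Proof.* Apply Proposition 16 to $\mathcal T$, then Proposition 13 to $\mathcal T'$. ∎

## 5 Soundness

Conditions (R1) and (R2) depend only on data that the alternative preorder compares, and (R3) is recursive. All we need is an order on which to recurse. For finite sets $C,D$ of configurations, write $C\succ D$ if $C\neq\emptyset$ and every member of $D$ is a $\rightsquigarrow$-successor of some member of $C$.

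**Lemma 12.** *A finite set of $\rightsquigarrow$-terminating configurations terminates for $\succ$.*

*Proof.* The empty set has no successor, so it terminates.

If $C$ and $C'$ terminate, so does $C\cup C'$. We show this by induction on the termination of $C$, for all $C'$. It is clear if either set is empty. Otherwise a successor of $C\cup C'$ has the form $D\cup D'$ with $C\succ D$ and $C'\succ D'$. Then $D'$ terminates, and the induction hypothesis for $D$ applies.

It remains to treat singletons $\{c\}$, by induction on the termination of $c$. A successor of $\{c\}$ is a finite union of sets $\{d\}$ with $c\rightsquigarrow d$, and each of these terminates by the induction hypothesis. ∎

**Proposition 13 (Soundness).** *Let $\mathcal L$ satisfy Boomerang and let $\mathbb A$ abstract $(\mathcal L,\mathcal T)$. Then $p\le^{\mathbb A}_{\mathrm{alt}}q$ implies $p\sqsubseteq^{\mathcal T}q$.*

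*Proof.* Assume $p\le^{\mathbb A}_{\mathrm{alt}}q$. We claim that, for all $s$ and $t$,
$$p\downarrow s\ \text{ and }\ p/s\ \mathsf{must}\ t\qquad\text{imply}\qquad q/s\ \mathsf{must}\ t .$$
This suffices. If $p\ \mathsf{must}\ t$ and $t$ is not good, then Lemma 4(2) gives both premises for $s=\varepsilon$, and $q\in q/\varepsilon$.

Let $C(s,t)$ be the set of configurations $p'\mid t$ with $p'\in p/s$. Under the premises of the claim, $C(s,t)$ is finite by Lemma 2, and it terminates for $\succ$ by Lemmas 4(1) and 12. We argue by induction on its termination.

We have $q\downarrow s$, and we may assume that $t$ is not good and that $q/s\ne\emptyset$. By Lemma 2, $[\![q]\!](s)$ is not empty. Hence neither is $[\![p]\!](s)$, and so $C(s,t)\neq\emptyset$. By Lemma 10, conditions (R1)–(R3) hold for $p$, and it is enough to check them for $q$.

(R1) holds because $q\downarrow s$.

(R2) Let $q'\in\mathit{WS}(q,s)$. There is $p'\in\mathit{WS}(p,s)$ with $\mathsf{coR}_{\mathbb A}(p')\subseteq\mathsf{coR}_{\mathbb A}(q')$. Since $p'\mid t$ reduces, so does $q'\mid t$, by Lemma 9.

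(R3) Let $t\xrightarrow{\alpha}t'$, where we may assume that $t'$ is not good. We know that $p/s\bar\alpha\ \mathsf{must}\ t'$. So $p/s\bar\alpha$ terminates by Lemma 4(2), and therefore $p\downarrow s\bar\alpha$. Lemma 4(3) gives $C(s,t)\succ C(s\bar\alpha,t')$. The induction hypothesis yields $q/s\bar\alpha\ \mathsf{must}\ t'$. ∎

## 6 Completeness

The condition AxCmpl of [1] asks for tests $\mathit{tc}(s)$ and $\mathit{ta}(s,E)$, for every trace $s$ and every finite $E\subseteq X$. Each function $f$ among $\mathit{tc}$ and the $\mathit{ta}(-,E)$ must satisfy the following, for all $s$, all $\mu\in\mathsf{Act}$ and all $\beta\in\mathsf B$:

1. $f(s)$ is not good;
2. $f(\mu s)\xrightarrow{\mu}f(s)$;
3. $f(\beta s)$ has a $\tau$-transition;
4. $f(\beta s)\xrightarrow{\tau}t$ implies that $t$ is good;
5. $f(\beta s)\xrightarrow{\beta}t$ implies $t=f(s)$;
6. $f(\beta s)\xrightarrow{\mu}t$ with $\mu\ne\beta$ implies that $t$ is good.

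The remaining axioms concern the empty trace. Grouping (c1)–(c3) and (a1)–(a5) of [1], they read:

- **(c)** $\mathit{tc}(\varepsilon)$ has a $\tau$-transition and no visible transition, and all its transitions lead to good states.
- **(a)** All transitions of $\mathit{ta}(\varepsilon,E)$ have blocking labels and lead to good states, and $\mathsf R_{\mathbb A}(\mathit{ta}(\varepsilon,E))=E$.

Throughout this section:

- $\mathcal L$ satisfies Boomerang, Delay and Fwd-feedback;
- $\mathcal T$ satisfies Confluence, Determinacy and Tau;
- $\mathbb A$ abstracts $(\mathcal L,\mathcal T)$, and AxCmpl holds.

Apart from Boomerang, the axioms of asynchrony are used only in the next lemma. It says that if a program holding a message passes a test, then it still passes when the test holds the message instead.

**Lemma 14 (Exchange).** *Let $\eta\in\mathsf N$, $p^+\xrightarrow{\eta}p$ and $t^+\xrightarrow{\eta}t$. If $p^+\ \mathsf{must}\ t$, then $p\ \mathsf{must}\ t^+$.*

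*Proof.* Use induction on $p^+\ \mathsf{must}\ t$, for all $p$ and $t^+$. If $t$ is good, so is $t^+$. Otherwise every reduct of $p^+\mid t$ satisfies both $\mathsf{must}$ and the induction hypothesis. By Boomerang $p\xrightarrow{\bar\eta}$, so $p\mid t^+$ reduces. We check that each of its reducts satisfies $\mathsf{must}$.

- *The reduct is $p_1\mid t^+$, with $p\xrightarrow{\tau}p_1$.* Delay gives $p^+\xrightarrow{\tau}p_1^+\xrightarrow{\eta}p_1$. Apply the induction hypothesis at $p_1^+\mid t$.
- *The reduct is $p\mid u$, with $t^+\xrightarrow{\tau}u$.* Tau gives two cases. If $t\xrightarrow{\tau}u_0$ and $u\xrightarrow{\eta}u_0$, apply the induction hypothesis at $p^+\mid u_0$. If $t\xrightarrow{\bar\eta}u$, then $p\mid u$ is itself a reduct of $p^+\mid t$.
- *The reduct is $p_1\mid u$, with $p\xrightarrow{\bar\mu}p_1$, $t^+\xrightarrow{\mu}u$ and $\mu\neq\eta$.* Delay gives $p^+\xrightarrow{\bar\mu}p_1^+\xrightarrow{\eta}p_1$. Confluence gives $t\xrightarrow{\mu}u_0$ and $u\xrightarrow{\eta}u_0$. Apply the induction hypothesis at $p_1^+\mid u_0$.
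- *The reduct is $p_1\mid u$, with $p\xrightarrow{\bar\eta}p_1$ and $t^+\xrightarrow{\eta}u$.* Determinacy gives $u=t$. Fwd-feedback gives $p_1=p^+$ or $p^+\xrightarrow{\tau}p_1$. So $p_1\mid u$ is $p^+\mid t$ or one of its reducts. ∎

We can now read off which programs pass each test.

**Lemma 15.** *For every program $p$, trace $s$ and finite $E\subseteq X$:*

- **(i)** *$p\ \mathsf{must}\ \mathit{tc}(\bar s)$ if and only if $p\downarrow s$;*
- **(ii)** *$p\ \mathsf{must}\ \mathit{ta}(\bar s,E)$ if and only if $p\downarrow s$ and every member of $[\![p]\!](s)$ meets $E$.*

*Proof.* Let $f$ be $\mathit{tc}$ or $\mathit{ta}(-,E)$. By axiom 1, Lemma 10 applies to every value of $f$. We first show, for all traces $r,w$ and every action $\mu$, that
$$p/r\ \mathsf{must}\ f(\bar\mu w)\quad\iff\quad p/r\text{ terminates and }\ p/r\mu\ \mathsf{must}\ f(w).\tag{$*$}$$
From left to right, use (R1), and (R3) with axiom 2. From right to left there are two cases.

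- *$\bar\mu$ is blocking.* We check the conditions of Lemma 10. (R1) is assumed and (R2) follows from axiom 3. By axioms 4–6, the only transition of $f(\bar\mu w)$ that does not lead to a good state is $f(\bar\mu w)\xrightarrow{\bar\mu}f(w)$. So (R3) holds by assumption.
- *$\bar\mu$ is non-blocking.* Let $p'\in p/r$. Boomerang gives $p'\xrightarrow{\mu}p^+\xrightarrow{\bar\mu}p'$. Then $p^+\in p/r\mu$, so $p^+\ \mathsf{must}\ f(w)$. Lemma 14 and axiom 2 give $p'\ \mathsf{must}\ f(\bar\mu w)$.

By Lemma 4(2), $p\ \mathsf{must}\ f(\bar s)$ is equivalent to $p/\varepsilon\ \mathsf{must}\ f(\bar s)$. Apply $(*)$ once for each letter of $s$. The condition becomes: $p/r$ terminates for every proper prefix $r$ of $s$, and $p/s\ \mathsf{must}\ f(\varepsilon)$. Every transition of $f(\varepsilon)$ leads to a good state, so (R3) holds trivially for it. Lemma 10 therefore gives
$$p\ \mathsf{must}\ f(\bar s)\quad\iff\quad p\downarrow s\ \text{ and }\ p'\mid f(\varepsilon)\text{ reduces for all }p'\in\mathit{WS}(p,s).$$
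By (c), $p'\mid\mathit{tc}(\varepsilon)$ always reduces, which proves (i). By (a) and Lemma 9, for stable $p'$ the configuration $p'\mid\mathit{ta}(\varepsilon,E)$ reduces exactly when $\mathsf{coR}_{\mathbb A}(p')$ meets $E$. This proves (ii). ∎

**Proposition 16 (Completeness).** *If $\mathbb A$ is finitary, then $p\sqsubseteq^{\mathcal T}q$ implies $p\le^{\mathbb A}_{\mathrm{alt}}q$.*

*Proof.* Let $p\sqsubseteq^{\mathcal T}q$ and $p\downarrow s$. Lemma 15(i), applied to $p$ and then to $q$, gives $q\downarrow s$.

Let $R\in[\![q]\!](s)$. By Lemma 2 and since $\mathbb A$ is finitary, $[\![p]\!](s)$ is a finite set of finite sets. So
$$E=\Big(\bigcup[\![p]\!](s)\Big)\setminus R$$
is finite. Suppose that every member of $[\![p]\!](s)$ meets $E$. By Lemma 15(ii), $p$ passes $\mathit{ta}(\bar s,E)$, and hence so does $q$. By Lemma 15(ii) again, $R$ meets $E$, which is absurd. A finite search therefore finds a member of $[\![p]\!](s)$ disjoint from $E$, and that member is included in $R$. ∎

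This completes the proof of Theorem 7.

## 7 Conclusion

Both halves of the uniform characterisation follow from Lemma 10. Label abstractions enter through one criterion for progress. Asynchrony enters through that criterion and one exchange of a message. Once $(*)$ is established, the proof no longer distinguishes blocking from non-blocking actions along a trace.

**Related works.** The theorem, its definitions and AxCmpl are due to Bernardi, Férée and Lopez [1]. Lemma 9 is a two-way form of their lemma on label abstractions, with the same use of (A1) and (A2). The set $E$ in Proposition 16 is also theirs.

The closest earlier proof is that of Bernardi, Castellani, Laforgue and Stefanesco [2], for the asynchronous case without values. The inductive treatment of $\mathsf{must}$ and the use of finite sets of programs for constructive soundness come from there. I also recall from the appendix of its full version an output-swapping lemma, which is Lemma 14 in that setting, and I claim no novelty for that lemma. As I recall it, the lemma is applied there to acceptance tests, while convergence tests are handled by analysing their transitions and rearranging traces.

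Lemma 15(ii) has the form of the predicate "$p$ after $s$ must $E$" of De Nicola and Hennessy [6], and Lemma 4(3) is the familiar zipping of computations [8]. Lemma 12 plays the role that König's lemma has in classical proofs. It is a simple case of the well-foundedness of the multiset order of Dershowitz and Manna [7], for which inductive proofs were given by Coquand [5] and by Buchholz.

What this paper adds is the reduction of both directions to one recurrence on the sets $p/s$, and the equivalence $(*)$, which treats both families of tests and both kinds of action at once. The shorter list of axioms is a consequence.

**Future works.** The obvious next step is to mechanise this proof. The recent characterisation of the timed asynchronous may-preorder [3] includes lemmas that rearrange traces. It would be interesting to know whether an exchange lemma can replace them.
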